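\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ra}{\longrightarrow}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cM}{{\cal M}}
\newcommand{\sHom}{{\cal H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nat}{^{\natural}}
\def\Z{{\mathbb Z}}
\begin{document}

\begin{center}
{\bf KRICHEVER CORRESPONDENCE WITHOUT AMPLENESS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\par\bigskip

The Krichever map encodes a projective curve, a point on it and a sheaf by a
pair of spaces of Laurent series \cite{Kr, SW, M}. Its two-dimensional version
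is due to A.~N.~Parshin \cite[theorem 4]{P}. From a projective surface $X$, a
hyperplane section $C$, a point $P\in C$ and a sheaf $\cF$ he obtained
subspaces $B\subset K$ and $W\subset K^{\oplus r}$, where $K=k((z_1))((z_2))$.
For a vector bundle on a Cohen-Macaulay surface they have two main properties.
The intersections of $W$ with some standard subspaces form a complex which
computes the cohomology of $\cF$, and the pair $(B,W)$ determines the geometric
data.

D.~V.~Osipov \cite{O} proved the same for vector bundles on projective
Cohen-Macaulay varieties of any dimension. In his theorem the curve and the
point are replaced by a flag $X=Y_0\supset Y_1\supset\dots\supset Y_n$ in which
every member is an ample Cartier divisor on the preceding one. For surfaces,
H.~Kurke, D.~V.~Osipov and A.~B.~Zheglov extended the map to formal ribbons
\cite{KOZ1}. They also admitted ample ${\mathbb Q}$-Cartier curves and torsion
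free sheaves, and showed that one then recovers the Cohen-Macaulayfication of
the data \cite{KOZ2}. In all these works an algebraic variety is reconstructed
by means of an ample divisor, so non-projective varieties are out of reach.

However, Osipov's construction makes sense for every flag with locally affine
complements, for instance for every flag of Cartier divisors. In this paper we
find exactly those flags for which the theorem is true. We call a flag
{\em affine} if all the differences $Y_i-Y_{i+1}$ are affine. The answer has
three parts.
\begin{enumerate}
\item The theorem holds for every {\em complete} variety with an affine flag.
The members of the flag need not be ample, or even ${\mathbb Q}$-Cartier. The
subspaces compute the cohomology of the $S_2$-hull of the sheaf and determine
exactly the $S_2$-hull of the data (theorem 3).
\item Every complete variety over an algebraically closed field has an affine
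flag (theorem 1). This includes varieties with trivial Picard group.
\item No other flags will do. If the complexes of intersections compute $H^0$
and $H^1$ functorially, then the flag is affine (theorem 5).
\end{enumerate}
We also show that the subspace $W$ determines the sheaf if and only if the
complement of the curve $Y_{n-1}$ has cohomological dimension at most $n-2$
(theorem 6). So on a surface each of the two main properties is equivalent to
the affineness of $X-C$. Finally, a smaller pair of subspaces determines any
complete variety with any torsion free sheaf, with no condition on depth, once
the flag is suitably chosen (theorem 4).

We construct affine flags in section 1. Section 2 contains a Lefschetz lemma.
It is obtained by the duality method of Grothendieck and Hartshorne
\cite{G, H2}. In section 3 we use it to compute the intersections of restricted
adelic groups. For the similar question on the full adelic groups see
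\cite{BG, Ba}. The correspondence is established in section 4 and the converse
statements in section 5. The ground field $k$ is arbitrary, except in theorem 1.

\section{Affine flags}

A variety is an integral separated scheme of finite type over $k$. Throughout
the paper $X$ is a complete variety of dimension $n\ge1$ with generic point
$\eta$.

{\sc Definition 1}. A {\em flag} on $X$ is a chain of closed subvarieties
$$
X=Y_0\supset Y_1\supset\dots\supset Y_n=\{P\},\qquad \dim Y_i=n-i,
$$
where $P$ is a $k$-point which is regular on every $Y_i$. We put
$Y_{n+1}=\emptyset$, $U_i=Y_i-Y_{i+1}$, $C=Y_{n-1}$, and denote by
$J_i\subset\cO_X$ the ideal of $Y_i$. The flag is {\em affine} if all $U_i$ are
affine. It is {\em locally affine} if all the embeddings $U_i\to Y_i$ are affine
morphisms.

The strata $U_{n-1}$ and $U_n$ are always affine. Affine flags and flags of
Cartier divisors are locally affine. Local affineness is the condition under
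which the restricted adelic groups are defined in \cite{O}, and {\em all flags
below are assumed to be locally affine}. We often use the following fact. If
the embedding of a dense open subset into a variety is an affine morphism, then
the complement has pure codimension one \cite[lemma 2.3]{RV}.

\begin{lemma}
Let $\nu:X'\to X$ be a finite morphism of varieties which is an isomorphism
over a neighbourhood of $P$. Then the reduced preimages of the $Y_i$ form a
locally affine flag on $X'$. It is affine if the flag on $X$ is affine.
\end{lemma}
{\sc Proof}. Only the irreducibility of the preimages is not clear. Suppose
that $\nu^{-1}(Y_i)$ is irreducible. Then $\nu^{-1}(Y_{i+1})$ has pure
codimension one in it. Hence each component of $\nu^{-1}(Y_{i+1})$ maps onto
$Y_{i+1}$ and contains the point over $P$. There is only one such component.
\par\smallskip

Affine stratifications with reducible strata exist on every variety
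\cite{RV}. To get a single local field we need irreducible strata.

\begin{theorem}
Let $k$ be algebraically closed. Let $X$ be a complete variety,
$\Omega\subset X$ a dense open subset and $\Sigma$ a finite set of closed
points. Then $X$ has an affine flag with $P\in\Omega$ and $\Sigma\subset C$.
\end{theorem}
{\sc Proof}. We may assume that $\Omega$ is regular. For $n=1$ take any closed
point $P\in\Omega$. For $n\ge2$ it is enough, by induction, to find a prime
divisor $Y_1\supset\Sigma$ which meets $\Omega$ and has affine complement.

There are finitely many non-regular points of codimension one on $X$. They lie
in one affine open subset \cite[tag 09NN]{St}. By the refined Chow lemma
\cite[5.7.14]{RG} there is a birational morphism $\pi:\tilde X\to X$ from a
projective variety which is an isomorphism over this subset. It is also an
isomorphism over the regular points of codimension one. Thus $\pi$ is an
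isomorphism outside a closed set $Z\supset\Sigma$ of codimension $\ge2$. After
blowing up $\pi^{-1}(Z)$ we may assume that $E=\pi^{-1}(Z)$ is the support of an
effective Cartier divisor. Then all the fibres of $\pi$ over $Z$ have positive
dimension.

Let $H$ be a general hyperplane section of $\tilde X$. It is irreducible by
Bertini's theorem, and it meets $\pi^{-1}(\Omega-Z)$. So $Y_1=\pi(H)$ is a prime
divisor meeting $\Omega$. Since $H$ meets every fibre of positive dimension, we
have $Z\subset Y_1$. Therefore $X-Y_1\cong(\tilde X-H)-E$. This is the
complement of a Cartier divisor in an affine variety, so it is affine.
\par\smallskip

{\sc Example}. The theorem applies to Hironaka's smooth non-projective
threefold \cite[appendix B]{H3} and to Schr\"oer's complete normal surfaces with
trivial Picard group \cite{S}. On the latter no curve is ${\mathbb Q}$-Cartier.
For $C$ one can take the image of a general hyperplane section of a resolution.

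\section{Lefschetz lemma}

Let $\omega^{\bullet}$ be the normalized dualizing complex of $X$ and let
$D=R\sHom(-,\omega^{\bullet})$. For complexes $T$ with coherent cohomology we
have $DDT\cong T$. If $T$ is bounded above, then
$\Hom(T,\omega^{\bullet}[q])=H^{-q}(X,T)^*$ \cite{H1}. If $\cG$ is a coherent
sheaf of dimension $\le d$, then $\cH^p(D\cG)=0$ unless $-d\le p\le0$. We put
$$
E_d(\cG)=\cH^{-d}(D\cG).
$$

A coherent sheaf $\cF$ on $X$ is {\em pure on} $Y_c$ if it has no associated
points other than the generic point of $Y_c$. It need not be annihilated by
$J_c$. It is an {\em $S_2$-sheaf on} $Y_c$ if, in addition, it has depth $\ge2$
at all points of codimension $\ge2$ in $Y_c$.

Let $d=n-c$. The following facts are local and well known
\cite[section 1.1]{HL}. If $\cG$ is supported in $Y_c$, then $E_d(\cG)$ is an
$S_2$-sheaf on $Y_c$. A sheaf $\cF$ which is pure on $Y_c$ embeds into its
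{\em hull} $\cF\nat=E_dE_d(\cF)$, and the quotient has dimension $\le d-2$. The
embedding is an isomorphism on every open set where $\cF$ is an $S_2$-sheaf. For
$c=0$ the hull consists of the rational sections of $\cF$ which are regular at
all points of codimension one.

Two projective systems are {\em pro-isomorphic} if they are isomorphic as
pro-objects. After any functor to abelian groups is applied, they have the same
limit. A system is {\em pro-zero} if every term receives the zero map from some
later term.

\begin{prop}[{\sc Lefschetz lemma}]
Let $\cG$ be a coherent sheaf of dimension $\le d$ and $\cF=E_d(\cG)$. Let
$Z\subset X$ be a closed subset with ideal $J$.

i) The map $\Gamma(X,\cF)\to\varprojlim\Gamma(X,\cF/J^m\cF)$ is dual to the map
$H^d_Z(X,\cG)\to H^d(X,\cG)$. In particular, it is bijective if
$H^{d-1}(X-Z,\cG)=H^d(X-Z,\cG)=0$.

ii) Let $d=n-c\ge1$, let $\cG$ be pure on $Y_c$ and let $Z=Y_{c+1}$. Then the
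system $\{\cF/J^m\cF\}$ is pro-isomorphic to a system $\{\cF_m\}$ of
$S_2$-sheaves on $Y_{c+1}$.
\end{prop}
Both parts apply to every $S_2$-sheaf $\cF$ on $Y_c$, with $\cG=E_d(\cF)$.

{\sc Proof}. Put $T_m=\cO_X/J^m\otimes^LD\cG$, so that
$DT_m=R\sHom(\cO_X/J^m,\cG)$. For a coherent sheaf $N$ and $p>0$ the system
$\{{\cal T}or_p(\cO_X/J^m,N)\}$ is pro-zero by the Artin-Rees lemma. Hence
$\{\cH^p(T_m)\}$ is pro-zero for $p<-d$, and the natural maps
$$
\cF/J^m\cF\ra\cH^{-d}(T_m)\eqno(1)
$$
form a pro-isomorphism. It follows that $\{H^{-d}(X,T_m)\}$ is pro-isomorphic to
$\{\Gamma(X,\cF/J^m\cF)\}$. The finite-dimensional space $H^{-d}(X,T_m)$ is dual
to $\operatorname{Ext}^d(\cO_X/J^m,\cG)$, and the direct limit of these spaces is
$H^d_Z(X,\cG)$. In the same way $\Gamma(X,\cF)=H^{-d}(X,D\cG)$ is dual to
$H^d(X,\cG)$. This gives i).

For ii) consider the coherent sheaves $N^q_m={\cal E}xt^q(\cO_X/J^m,\cG)$, which
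are supported in $Y_{c+1}$. Their direct limit in $m$ is $\cH^q_Z(\cG)$. It
vanishes for $q=0$ by purity, and for $q\ge2$ because the flag is locally affine.
So for $q\ne1$ every $N^q_m$ maps to zero in some $N^q_{m'}$. In the spectral
sequence
$$
\cH^p(DN^q_m)\Longrightarrow\cH^{p-q}(T_m),\qquad -n\le p\le0,
$$
all the terms with $q\ne1$ therefore form pro-zero systems. Together with (1)
this shows that we can take $\cF_m=E_{d-1}(N^1_m)$.

\section{Adelic complexes in dimension $n$}

Let $j:X-Y_{i+1}\to X$ be the embedding and $L_i=j_*j^*$. On quasi-coherent
sheaves supported in $Y_i$ the functor $L_i$ is exact. So is
$\Gamma(X,L_i(-))$ if $U_i$ is affine. We write $[a,b]=\{a,a+1,\dots,b\}$. The
next definition is that of \cite[\S 3]{O}.

{\sc Definition 2}. We define groups $A_I(M)$ for $I\subset[0,n]$ and a
quasi-coherent sheaf $M$. Put $A_{\emptyset}(M)=\Gamma(X,M)$. If $i=\min I$ and
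$M$ is coherent, put
$$
A_I(M)=\varprojlim_m A_{I-i}\big(L_i(M/J_i^mM)\big).
$$
For a quasi-coherent $M$ take the direct limit over its coherent subsheaves.

We fix formal parameters $z_1,\dots,z_n$ at $P$ such that
$J_i\hat\cO_P=(z_{n-i+1},\dots,z_n)$, and put $K=k((z_1))\dots((z_n))$. For
$I\ni n$ let $K_I\subset K$ be the subring obtained by writing $[[z_{n-a}]]$
instead of $((z_{n-a}))$ for all $a\notin I$. Then $K_I\cap K_{I'}=K_{I\cap I'}$.
The following properties come from the definition by induction on the size of
$I$. For exactness one uses the Artin-Rees lemma and the surjectivity of the
transition maps; compare \cite[proposition 1]{O}.
\begin{itemize}
\item[(A)] $A_I$ is left exact and commutes with filtered direct limits. It is
exact if $I\ne\emptyset$ and $U_{\max I}$ is affine. The maps
$M\to L_a(M/J_a^mM)$ give maps $A_I\to A_{I\cup a}$, which form a commutative
cube. They are compatible with the natural pairings
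$A_I(M)\otimes A_I(N)\to A_I(M\otimes N)$.
\item[(B)] Let $M$ be supported in $Y_c$. Then $A_I(M)=0$ if $\min I<c$, and
$A_I(M)=A_{I-c}(L_cM)$ if $\min I=c$.
\item[(C)] If $M$ is coherent, $I\ne\emptyset$ and $e\le\min I$, then
$A_I(M)=\varprojlim A_I(M/J_e^mM)$.
\item[(D)] If $n\in I$, then $A_I(M)=M_P\otimes_{\cO_P}K_I$.
\item[(E)] Let $U_i$ be affine. The completion of $X-Y_{i+1}$ along $U_i$ is an
affine noetherian formal scheme, and for coherent $M$ the group $A_i(M)$ is the
module of sections of the completed sheaf. In particular, $A_i$ commutes with
$\sHom$ of coherent sheaves and with products of ideals.
\end{itemize}
The {\em restricted adelic complex} of $M$ has the term
$\bigoplus_{|I|=q+1}A_I(M)$ in degree $q\ge0$, with the alternating
differential. The next result is due to Parshin \cite[theorem 3]{P} for surfaces
and to Osipov \cite[\S 4]{O} in general. We include a short proof.

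\begin{prop}
Let $M$ be supported in $Y_c$ and let $U_c,\dots,U_n$ be affine. Then the
cohomology of the restricted adelic complex of $M$ is $H^{\cdot}(X,M)$,
functorially in $M$.
\end{prop}
{\sc Proof}. The terms of the complex are exact functors of such $M$. The sheaf
$M$ has an injective resolution by direct sums of injective envelopes of the
residue fields of points $x\in Y_c$. So it suffices to show that the complex,
augmented by $A_{\emptyset}$, is exact for one such envelope $N$. If $x\in U_e$,
then $N$ is supported in $Y_e$ and $N=L_eN$. By (B), only the sets
$I\subset[e,n]$ contribute, and $A_I(N)\to A_{I\cup e}(N)$ is bijective for all
$I\subset[e+1,n]$. Thus the augmented complex is the cone of an isomorphism.

\begin{theorem}
Let $I\subset[c,n]$.

i) If $\cF$ is pure on $Y_c$ and $a\in[c,n]-I$, then the map
$A_I(\cF)\to A_{I\cup a}(\cF)$ is injective.

ii) Let $\cF$ be an $S_2$-sheaf on $Y_c$ and let $a<b$ belong to $[c,n]-I$.
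Assume that $U_e$ is affine for all $e\ge\max(I\cup c)$. Then, inside
$A_{I\cup\{a,b\}}(\cF)$,
$$
A_{I\cup a}(\cF)\cap A_{I\cup b}(\cF)=A_I(\cF).
$$
\end{theorem}
{\sc Proof} is by descending induction on $c$. The case $c=n$ is trivial. By left
exactness we may replace $\cF$ by $\cF\nat$ in i). So $\cF$ is an $S_2$-sheaf in
both parts.

If $\cF\subset\cF'\subset L_c\cF$ and $\cF'$ is coherent, then the hull of $\cF'$
agrees with $\cF$ outside $Y_{c+1}$, so it lies in $L_c\cF$. Hence $L_c\cF$ is a
filtered union of $S_2$-sheaves $\cF_{\alpha}\supset\cF$ on $Y_c$. The quotient
$\cF_{\alpha}/\cF$ is supported in $Y_{c+1}$ and has depth $\ge1$ at every
non-generic point of $Y_{c+1}$. Therefore
$$
Q=L_c\cF/\cF\ \mbox{ is a filtered union of sheaves which are pure on }Y_{c+1}.
\eqno(2)
$$

{\bf Step I}. If $c\in I$, then $A_I(\cF)=\varinjlim A_{I-c}(\cF_{\alpha})$ by
(B), and likewise for the larger index sets. The assumption of ii) is the same
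for $I$ and for $I-c$. So we may assume that $c\notin I$.

{\bf Step II}. Let $a=c$. The map in i) is $A_I(\cF)\to A_I(L_c\cF)$, and it is
injective. For ii) take $x\in A_I(L_c\cF)$ whose image in $A_{I\cup b}(L_c\cF)$
lies in $A_{I\cup b}(\cF)$. Then $x$ goes to zero in $A_{I\cup b}(Q)$. By (2) and
the induction hypothesis it goes to zero already in $A_I(Q)$. Thus
$x\in A_I(\cF)$.

{\bf Step III}. Let $a>c$. Take the sheaves $\cF_m$ from proposition 1. For every
non-empty $I'\subset[c+1,n]$ property (C) gives
$$
A_{I'}(\cF)=\varprojlim A_{I'}(\cF/J_{c+1}^m\cF)=\varprojlim A_{I'}(\cF_m).
$$
For $I'=\emptyset$ the map $\Gamma(X,\cF)\to\varprojlim\Gamma(X,\cF_m)$ is
injective. Indeed, a section in its kernel has zero germ at $P$ by Krull's
theorem, so it is zero by purity. If $I=\emptyset$ in ii), this map is even
bijective by proposition 1 i), because then $U_c$ is affine and $n-c\ge2$. Both
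statements hold for the sheaves $\cF_m$ by induction, and they are preserved by
projective limits. The theorem is proved.
\par\medskip

Let $V=K^{\oplus r}$, and $V_I=K_I^{\oplus r}$ for $I\ni n$.

{\sc Definition 3}. For a subspace $W\subset V$ we put $W_I=V_I$ if $n\in I$, and
$W_I=W\cap V_{I\cup n}$ if $n\notin I$. We denote by $\cC(W)$ the complex
$$
\bigoplus_iW_i\ra\bigoplus_{i<j}W_{i,j}\ra\dots\ra V.
$$
For $n=2$ it is the complex of \cite[theorem 4 ii)]{P}. Note that
$H^0(\cC(W))=W_{\emptyset}$.

For $I\subset[0,n-2]$ we also introduce the left exact functor
$$
\Lambda_I(M)=\ker\big(A_{I\cup\{n-1\}}(M)\oplus A_{I\cup\{n\}}(M)\ra
A_{I\cup\{n-1,n\}}(M)\big).
$$
Let $\cF$ be a torsion free coherent sheaf with a trivialization
$e_P:\hat\cF_P\cong\hat\cO_P^{\oplus r}$. By (D) and theorem 2 i), all the groups
$A_I(\cF)$ are subspaces of $A_{[0,n]}(\cF)=V$. We put
$$
W(\cF)=A_{[0,n-1]}(\cF)\subset V.
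$$

\begin{coroll}
Let $\cF$ be an $S_2$-sheaf on $X$ with a trivialization $e_P$ and let
$W=W(\cF)$. Then $W_I=A_I(\cF)$ if $I$ meets $\{n-1,n\}$, and
$W_I=\Lambda_I(\cF)$ otherwise. If the flag is affine, then $W_I=A_I(\cF)$ for all
$I$.
\end{coroll}
{\sc Proof}. If $I$ satisfies the assumption of theorem 2 ii), so does every
larger set. Descending induction on $|I|$ then gives
$A_I(\cF)=\bigcap_{a\notin I}A_{[0,n]-a}(\cF)=W_I$. It remains to note that
$W_I=W_{I\cup\{n-1\}}\cap W_{I\cup\{n\}}$ for $I\subset[0,n-2]$.

\begin{coroll}
i) For every coherent sheaf $M$ we have
$\Lambda_{\emptyset}(M)=\varprojlim\Gamma(X,M/J_{n-1}^mM)$.

ii) Let $c\le n-2$, let $U_{c+1},\dots,U_n$ be affine and let $\cF$ be an
$S_2$-sheaf on $Y_c$. Then
$\Lambda_{\emptyset}(\cF)=\varprojlim\Gamma(X,\cF/J_{c+1}^m\cF)$.
\end{coroll}
{\sc Proof}. By (C), $\Lambda_{\emptyset}(M)=\varprojlim
\Lambda_{\emptyset}(M/J_e^mM)$ for $e\le n-1$. On sheaves supported in $C$ we have
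$\Lambda_{\emptyset}=\Gamma$ by proposition 2. This gives i). The same equality
holds on the sheaves $\cF_m$ of proposition 1, by theorem 2 ii). This gives ii).

\section{Krichever correspondence for complete varieties}

Expansion at $P$ embeds $k(X)$ into $K$ and $\cF_{\eta}$ into $V$. The following
lemma will replace the construction of $X$ as a projective spectrum.

\begin{lemma}
Let $U_i$ be affine and $R=A_i(\cO_X)$. The maximal ideals of $R$ are the kernels
$\wp_x$ of the maps $R\to A_i(k(x))=k(x)$, where $x$ runs through the closed
points of $U_i$. For a torsion free sheaf $\cF$ with a trivialization $e_P$ we
have, inside $V$,
$$
\cF_x=\cF_{\eta}\cap A_i(\cF)_{\wp_x}.
$$
\end{lemma}
{\sc Proof}. The map $R\to\Gamma(U_i,\cO_{Y_i})$ is surjective. Its kernel lies in
the Jacobson radical, since it becomes nilpotent in every
$\Gamma(U_i,\cO_X/J_i^m)$. This gives the first statement.

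Let $s\in\cF_{\eta}$. Let $\cI$ be the kernel of the map
$\cO_X\to(\cF+\cO_Xs)/\cF$ which sends $1$ to $s$. The functor $A_i$ is exact and
$A_i(\cF+\cO_Xs)\subset V$ by theorem 2 i). Hence
$$
A_i(\cI)=\{h\in R:\ hs\in A_i(\cF)\}.
$$
The map $\cI\to k(x)$ is surjective if $s\in\cF_x$, and it is zero otherwise. By
exactness, $s\in\cF_x$ if and only if $A_i(\cI)\not\subset\wp_x$. The last
condition means that $s\in A_i(\cF)_{\wp_x}$.
\par\medskip

{\sc Definition 4}.
$$
\begin{array}{lll}
\cM_n&:=&\{X,Y_{\bullet},(z_1,\dots,z_n),\cF,e_P\}\\
X&&\mbox{complete variety of dimension $n$ over $k$}\\
Y_{\bullet}&&\mbox{affine flag on $X$ ending at $P$}\\
z_1,\dots,z_n&&\mbox{formal parameters of the flag at $P$}\\
\cF&&\mbox{torsion free coherent sheaf of rank $r\ge1$, free at $P$}\\
e_P&&\mbox{trivialization of $\hat\cF_P$}
\end{array}
$$

Let $m\in\cM_n$. The variety $X\nat=\operatorname{Spec}\cO_X\nat$ is finite over
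$X$ and coincides with $X$ near $P$. It carries the sheaf $\cF\nat$ and, by lemma
1, an affine flag. We get a datum $m\nat\in\cM_n$, the {\em hull} of $m$. We have
$m\nat=m$ exactly when $\cO_X$ and $\cF$ are $S_2$-sheaves, for example when $X$
is normal and $\cF$ is reflexive.

For $n\ge2$ and $a\in\Z$ we also define a datum $m_a\in\cM_{n-1}$. Let
$\cF[a]\subset L_0\cF$ be the subsheaf of sections of order $\ge a$ at the generic
point of $Y_1$. It is coherent, because it lies in $\cF\nat$ for $a\ge0$ and in
$\sHom(J_1^{-a},\cF\nat)$ for $a<0$. The quotient $\cF[a]/\cF[a+1]$ is a torsion
free $\cO_{Y_1}$-module of rank $r$, with a trivialization at $P$ given by $e_P$
and $z_n^a$. Together with $Y_1\supset\dots\supset Y_n$ and $z_1,\dots,z_{n-1}$ it
forms $m_a$. On the other side, for $W\subset V$ we put $V(a)=z_n^aV_{[1,n]}$ and
$$
\operatorname{gr}_aW=\frac{W\cap V(a)}{W\cap V(a+1)}\subset
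\frac{V(a)}{V(a+1)}=k((z_1))\dots((z_{n-1}))^{\oplus r}.
$$
We number the properties in the next theorem as in \cite[theorem 4]{P}.

\begin{theorem}
The map
$$
\Phi_n:\cM_n\ra\{\mbox{subspaces }B\subset K,\ W\subset V\},\qquad
\Phi_n(m)=(W(\cO_X),W(\cF)),
$$
has the following properties.
\begin{quotation}
i) Let $\bar W=\operatorname{gr}_{a_2}\dots\operatorname{gr}_{a_n}W$, and let
$\bar\cF$ be the sheaf of the datum $(\dots(m_{a_n})\dots)_{a_2}\in\cM_1$. Then
the complex
$$
\bar W\oplus k[[z_1]]^{\oplus r}\ra k((z_1))^{\oplus r}
$$
is Fredholm of index $\chi(C,\bar\cF)$.

ii) The cohomology groups of $\cC(B)$ and $\cC(W)$ are canonically isomorphic to
$H^{\cdot}(X,\cO_X\nat)$ and $H^{\cdot}(X,\cF\nat)$.

iii) $B$ is a subalgebra of $K$ and $W$ is a $B$-submodule of $V$.

iv) If $n\ge2$, then $\operatorname{gr}_aW$ is the second subspace of
$\Phi_{n-1}(m_a)$ for every $a\in\Z$.

v) $\Phi_n(m)=\Phi_n(m')$ if and only if the hulls of $m$ and $m'$ are isomorphic.
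In particular, $\Phi_n$ is injective on the isomorphism classes of data in which
$\cO_X$ and $\cF$ are $S_2$-sheaves.
\end{quotation}
\end{theorem}
{\sc Proof}. Property iii) follows from (A). The rest takes three steps.

{\bf Step I}. We show that $\Phi_n(m)=\Phi_n(m\nat)$. First we claim that
$A_{[c,n-1]}(N)=0$ if $c\le n-1$ and $N$ is supported in a closed subset of $Y_c$
of dimension $\le n-c-2$. For $c=n-1$ we have $N=0$. For $c<n-1$ the group equals
$A_{[c+1,n-1]}(L_cN)$. No component of the support of a coherent subsheaf
$N'\subset L_cN$ lies in $Y_{c+1}$. So the sheaves $N'/J_{c+1}^mN'$ have dimension
$\le n-c-3$, and the claim follows from (C) by descending induction.

Taking $c=0$ and $N=\cF\nat/\cF$ we get $W(\cF)=W(\cF\nat)$, and likewise for
$\cO_X$. Moreover, the functors $A_I$ on $X\nat$ are the compositions of the
functors $A_I$ on $X$ with the direct image. This follows from definition 2, since
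the flag on $X\nat$ is the set-theoretic preimage of the flag on $X$. Thus
$\Phi_n(m)=\Phi_n(m\nat)$.

By corollary 1, $\cC(W)$ is now the restricted adelic complex of $\cF\nat$. So ii)
follows from proposition 2.

{\bf Step II}. We prove iv). We have $W=A_{[1,n-1]}(L_0\cF)$,
$V=A_{[1,n]}(L_0\cF)$ and $V(a)=A_{[1,n]}(\cF[a])$. The sheaf $L_0\cF/\cF[a]$ is a
union of sheaves which are pure on $Y_1$. Theorem 2 i), applied to them, gives
$$
W\cap V(a)=A_{[1,n-1]}(\cF[a]).
$$
The functor $A_{[1,n-1]}$ is exact, so
$\operatorname{gr}_aW=A_{[1,n-1]}(\cF[a]/\cF[a+1])$. This is iv). Iterating it and
using ii) for the curve $C$ we get i).

{\bf Step III}. For v) it remains to reconstruct $m$ from $(B,W)$ when $m=m\nat$.
By corollary 1 we know the spaces $A_i(\cO_X)=B_i$ and $A_i(\cF)=W_i$. Since $U_0$
is affine, $k(X)\subset K$ is the field of fractions of $B_0$, and
$\cF_{\eta}=k(X)W_0$. By lemma 2, the local rings of $X$ at the closed points of
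$U_i$ and the stalks of $\cF$ at these points are
$$
k(X)\cap(B_i)_{\wp}\quad\mbox{and}\quad\cF_{\eta}\cap(W_i)_{\wp},
$$
where $\wp$ runs through the maximal ideals of $B_i$.

Suppose that a datum $m'$, also equal to its hull, gives the same pair. Then
$k(X)=k(X')$ in $K$, and the closed points of $U_i$ and of $U'_i$ have the same
local rings in this field, for every $i$. Hence the birational map between $X$ and
$X'$ is an isomorphism which preserves the flags. The sheaves $\cF$ and $\cF'$
have the same stalks in $V$, so they are identified. These identifications commute
with the embeddings into $K$ and $V$. Therefore they preserve $z_1,\dots,z_n$ and
$e_P$. The theorem is proved.
\par\smallskip

{\sc Remark 1}. We have obtained the formula $W\cap V_{0,n}=\Gamma(U_0,\cF\nat)$.
So this intersection equals $\Gamma(U_0,\cF)$ if and only if $\cF$ is an
$S_2$-sheaf on $U_0$. For $n=2$ this is the equality discussed in
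\cite[proposition 4, remark 4]{P}; compare \cite{KOZ2}.
\par\medskip

The map $\Phi_n$ does not distinguish a sheaf from its hull, as was observed for
surfaces in \cite[remark 6]{P}. We can repair this by passing the curve through
the bad points and using smaller subspaces. Call $m\in\cM_n$ {\em adapted} if $C$
meets the closure of every associated point of $\cO_X\nat/\cO_X$ and of
$\cF\nat/\cF$.

\begin{theorem}
Let $n\ge2$. The map
$$
\Psi_n(m)=(A_{n-1}(\cO_X),A_{n-1}(\cF))
$$
to the pairs of subspaces of $K$ and $V$ is injective on the isomorphism classes of
adapted data. If $k$ is algebraically closed, then every complete variety of
dimension $n$ with every non-zero torsion free coherent sheaf is a part of an
adapted datum.
\end{theorem}
{\sc Proof}. For the last statement apply theorem 1. Take for $\Omega$ an open set
where $\cF$ is free, and put in $\Sigma$ a closed point from each of the closures.

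Let $\Psi_n(m)=(R,M)$. By theorem 2 i) for the sheaf $\cO_{Y_1}$, the ideal
${\mathfrak q}=A_{n-1}(J_1)$ equals $R\cap z_nK_{n-1,n}$. Since
$L_0\cF=\bigcup_a\sHom(J_1^a,\cF)$, properties (B) and (E) give
$$
A_{0,n-1}(\cF)=\{w\in V:\ {\mathfrak q}^aw\subset M\mbox{ for some }a\}.
$$
The intersection of this space with $V_{0,n}$ contains $\Gamma(U_0,\cF)$, and by
remark 1 it lies in $\Gamma(U_0,\cF\nat)$. The same holds for $\cO_X$. Thus
$(R,M)$ determines $k(X)\subset K$ and $\cF_{\eta}\subset V$. By lemma 2 for
$i=n-1$ and $i=n$, it also determines the local rings of $X$ and the stalks of
$\cF$ at all closed points of $C$.

Now let $\Psi_n(m)=\Psi_n(m')$ for adapted data. By what we have shown, the
equality $k(X)=k(X')$ identifies $m$ and $m'$ on some neighbourhoods of $C$ and
$C'$. The flags correspond because they do so in $\hat\cO_P$. By definition 2 the
map $\Phi_n$ depends only on such a neighbourhood. So theorem 3 identifies the
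hulls of $m$ and $m'$.

Let $Z$ be the image of $X\nat$ in $X\times X'$. The projection $p:Z\to X$ is
finite, and it is an isomorphism near $C$. Hence $p_*\cO_Z/\cO_X$ is a subsheaf of
$\cO_X\nat/\cO_X$ whose support misses $C$. It is zero because $m$ is adapted. By
symmetry $X\cong Z\cong X'$. In the same way the subsheaf $(\cF+\cF')/\cF$ of
$\cF\nat/\cF$ is zero, and by symmetry $\cF=\cF'$.

\section{Necessity of the affineness}

In this section $n\ge2$ and the flag on $X$ is an arbitrary locally affine one.
Let $\cS$ be the category of $S_2$-sheaves on $X$ which are free at $P$. For
$\cF\in\cS$ we write $\cC(\cF)=\cC(W(\cF))$. By corollary 1 the terms of this
complex are the values at $\cF$ of the left exact functors $A_I$ and $\Lambda_I$.
So it does not depend on the trivialization and is functorial in $\cF$. We denote
by $\tilde\cO\in\cS$ the integral closure of $\cO_X$. Since $P$ is a regular
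rational point, $\Gamma(X,\tilde\cO)=k$.

\begin{theorem}
The following conditions are equivalent:
\begin{quotation}
i) the flag is affine;

ii) for every $q$ the functors $H^q(X,\cF)$ and $H^q(\cC(\cF))$ from $\cS$ to
vector spaces are isomorphic;

iii) they are isomorphic for $q=0$ and $q=1$.
\end{quotation}
\end{theorem}
{\sc Proof}. By theorem 3 we only have to deduce i) from iii). As in Serre's
criterion of affineness, we look for a partition of unity. The complex gives only
a formal one, and the main point is to prove that it is algebraic.

{\bf Step I}. Cover $X$ by finitely many non-empty affine open sets $\Omega_j$. The
preimage of $X-\Omega_j$ in the normalization of $X$ is a non-empty divisor. Let
$\cI_j\subset\tilde\cO$ be its reduced ideal. Then $\cI_j\in\cS$ and
$\Gamma(X,\cI_j)=0$. Summation gives a locally split exact sequence
$$
0\ra\cF\ra\cE=\bigoplus_j\cI_j\ra\tilde\cO\ra0
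$$
with $\cF\in\cS$. The coboundary of $1$ is a non-zero element of the kernel of
$H^1(X,\cF)\to H^1(X,\cE)$.

By iii) there is a non-zero class in $H^1(\cC(\cF))$ which is represented by
$\delta e$ with $e\in\cC^0(\cE)$. The image of $e$ in $\cC^0(\tilde\cO)$ is a
cocycle. Again by iii), it is a constant $\lambda\in k$. If $\lambda=0$, then
$e\in\cC^0(\cF)$ by left exactness, and our class is zero. So $\lambda\ne0$. Taking
the components of $e/\lambda$ we see that
$$
1\in\sum_j\Lambda_c(\cI_j)\subset\Lambda_c(\tilde\cO)
\quad\mbox{for all }c\le n-2.\eqno(3)
$$

{\bf Step II}. Let $c\le n-2$ and let $U_{c+1},\dots,U_n$ be affine. We will show
that $U_c$ is affine, and the theorem will follow by descending induction.

Let $Y$ be the normalization of $Y_c$ and let $\mu:Y\to X$ be the natural map. By
lemma 1, $Z=\mu^{-1}(Y_{c+1})$ is a prime divisor. It has a rational point, so
$\Gamma(Z,\cO_Z)=k$. By Chevalley's theorem on finite surjective morphisms it is
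enough to prove that $U=Y-Z$ is affine.

The open sets $\Omega'_j=U\cap\mu^{-1}(\Omega_j)$ are affine. We keep only the
indices for which they are non-empty. Let $\Delta_j$ be the closure of
$U-\Omega'_j$, regarded as a reduced divisor. The set
$Y-\Omega'_j=Z\cup\Delta_j$ is connected. Indeed, $\dim Y\ge2$, so by proposition
1 i) on $Y$ the formal functions along this set are constant. If some $\Delta_j$ is
empty, then $U=\Omega'_j$ and we are done. So we assume that every $\Delta_j$ meets
$Z$.

Let $\hat Y$ be the completion of $Y$ along $Z$. The sheaves $\mu_*\cO_Y(aZ)$ and
$\mu_*\cO_Y(aZ-\Delta_j)$ are $S_2$-sheaves on $Y_c$. By (B) and corollary 2 ii),
\begin{align*}
N&:=\Lambda_c(\mu_*\cO_Y)=\bigcup_a\Gamma(\hat Y,\cO_Y(aZ)),\\
N_j&:=\Lambda_c(\mu_*\cO_Y(-\Delta_j))=\bigcup_a\Gamma(\hat Y,\cO_Y(aZ-\Delta_j)).
\end{align*}
By theorem 2 i), $N$ is a subring of the field
$A_{[c,n]}(\mu_*\cO_Y)=k((z_1))\dots((z_{n-c}))$, and the $N_j$ are ideals of $N$.

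Since $X$ is regular at the generic point of $Y_c$, the map $\mu$ factors through
the normalization of $X$. The resulting homomorphism $\tilde\cO\to\mu_*\cO_Y$
takes $\cI_j$ into $\mu_*\cO_Y(-\Delta_j)$. For the discarded indices it takes
$\cI_j$ to zero. Hence (3) gives
$$
1=\sum_jf_j,\qquad f_j\in N_j.\eqno(4)
$$

{\bf Step III}. We prove that $\Gamma(\hat Y,\cO_Y)=k$. Let $v$ be the order in
$z_{n-c}$. Let $\Delta$ be $0$ or $\Delta_j$, and let $h$ belong to $N$ or to $N_j$
respectively. Then
$$
h\in\Gamma(\hat Y,\cO_Y(bZ-\Delta))\quad\Longleftrightarrow\quad v(h)\ge-b.\eqno(5)
$$
Indeed, put $\cG=\mu_*\cO_Y(bZ-\Delta)$ and $Q=L_c\cG/\cG$. The left side says that
$h$ goes to zero in $\Lambda_{\emptyset}(Q)$. By (D), the right side says that it
goes to zero in $A_{[c+1,n]}(Q)$. These are equivalent by (2) and theorem 2 i).

No element $h\in N_j$ has $v(h)=0$. For if $v(h)\ge0$, then by (5) $h$ is a formal
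function which vanishes on $\Delta_j$. Its restriction to $Z$ is a constant which
vanishes on $Z\cap\Delta_j\ne\emptyset$. So $h$ is a section of $\cO_Y(-Z)$ and
$v(h)>0$.

By (4), some $f=f_j$ has $v(f)\le0$, and thus $v(f)<0$. If a non-zero $g\in N$ had
$v(g)>0$, then $f^{v(g)}g^{-v(f)}\in N_j$ would have order zero. So there is no such
$g$. Therefore every formal function on $\hat Y$ equals its constant value on $Z$.

{\bf Step IV}. We prove that $N$ equals its subring $R=\Gamma(U,\cO_Y)$. Taking
polar parts gives a map
$$
N\ra\varinjlim_a\Gamma(Y,\cO_Y(aZ)/\cO_Y).
$$
By step III its kernel is $k\subset R$. The image of $R$ has codimension at most
$\dim H^1(Y,\cO_Y)$ in the target. Hence $N/R$ has finite dimension, and $N$ is
integral over $R$. The powers of $f$ are linearly independent, so $N$ and $R$ have
infinite dimension. It follows that some non-zero element of $R$ annihilates
$N/R$. Thus $N$ lies in the field of fractions of $R$. Since $U$ is normal, $R$ is
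integrally closed, and $N=R$.

{\bf Step V}. Now $f_j$ is a regular function on $U$. By Krull's theorem it is a
section of some $\cO_Y(aZ-\Delta_j)$ near $Z$. So it vanishes on $T\cap U$ for every
component $T$ of $\Delta_j$ which meets $Z$. Any other component of $\Delta_j$ is a
complete subvariety of $U$. If $f_j$ vanishes at one point of such a component, it
vanishes on all of it. Since $Z\cup\Delta_j$ is connected, we conclude that $f_j$
vanishes on $\Delta_j\cap U=U-\Omega'_j$.

Thus the open set $\{f_j\ne0\}\subset U$ is a principal open subset of $\Omega'_j$,
so it is affine. By (4) the $f_j$ generate the unit ideal of $R$. Hence $U$ is
affine \cite[ch.~II, ex.~2.17]{H3}. The theorem is proved.
\par\medskip

It remains to see when the subspace determines the sheaf. For smooth projective
varieties, the equivalence of ii) and iii) below goes back to Hartshorne
\cite[ch.~IV, \S 1]{H2}; see also \cite[\S 4]{F}.

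\begin{theorem}
The following conditions are equivalent:
\begin{quotation}
i) the subspace $W(\cF)\subset V$ determines the pair $(\cF,e_P)$, where
$\cF\in\cS$, up to an isomorphism;

ii) $\Gamma(X,\cF)=H^0(\cC(\cF))$ for all $\cF\in\cS$;

iii) $H^{n-1}(X-C,\cG)=0$ for all coherent sheaves $\cG$ on $X$.
\end{quotation}
\end{theorem}
{\sc Proof}. By corollaries 1 and 2,
$$
H^0(\cC(\cF))=W(\cF)\cap k[[z_1,\dots,z_n]]^{\oplus r}=\Lambda_{\emptyset}(\cF)
=\varprojlim\Gamma(X,\cF/J_{n-1}^m\cF).
$$
We also use Lichtenbaum's theorem \cite{Kl}: on a non-complete variety of dimension
$d$ the group $H^d$ of every coherent sheaf vanishes. In particular,
$H^n(X-C,-)=0$ and the functor $T=H^{n-1}(X-C,-)$ is right exact.

{\bf Step I}: i) implies ii). Let $s\in H^0(\cC(\cF))$. The map
$(w,b)\mapsto(w+bs,b)$ is given by an invertible matrix over
$k[[z_1,\dots,z_n]]$. It preserves the subspace
$W(\cF\oplus\cO_X\nat)=W(\cF)\oplus W(\cO_X\nat)$. So if we change the
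trivialization of $\cF\oplus\cO_X\nat$ by this matrix, the subspace stays the same.
By i) the matrix comes from an automorphism of the sheaf. Its component
$\cO_X\nat\to\cF$ takes $1$ to $s$. Hence $s\in\Gamma(X,\cF)$.

{\bf Step II}: ii) implies i). Let $W(\cF)=W(\cF')$, and put
$\cG=\sHom(\cF,\cF')\in\cS$. By corollary 1, $A_{n-1}(\cF)=A_{n-1}(\cF')$ in $V$. By
(E) this equality defines an element $\varphi\in A_{n-1}(\cG)$. The module
$A_{n-1}(\cF)$ spans $V$ over $K$, because it maps onto $\Gamma(C-P,\cF|_C)$, whose
image spans $k((z_1))^{\oplus r}$. So $\varphi$ has the unit matrix. In particular
$\varphi\in A_n(\cG)$, and $\varphi\in\Lambda_{\emptyset}(\cG)=\Gamma(X,\cG)$. Thus
$\varphi$ is a homomorphism $\cF\to\cF'$ which preserves the trivializations. By
symmetry it has an inverse.

{\bf Step III}: ii) is equivalent to iii). Proposition 1 i) with $Z=C$ shows that
iii) implies ii). Assume ii).

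First, the map $H^{n-1}(X,\cG)\to T(\cG)$ is surjective for all coherent $\cG$. If
$\cG$ is free at $P$, then $E_n(\cG)\in\cS$. So $H^n_C(X,\cG)\to H^n(X,\cG)$ is
injective by proposition 1 i), which gives the claim. An arbitrary $\cG$ is a
quotient of a finite direct sum of powers of the ideals of the reduced divisors
$X-\Omega$, with $\Omega$ affine \cite[ch.~III, ex.~3.7]{H3}. Such a sum is free at
$P$, and the claim follows from the right exactness of $T$.

Second, every prime divisor on $X$ meets $C$. Otherwise the ideal in $\tilde\cO$ of a
prime divisor over it would have the formal section $1$ along $C$, but no non-zero
global sections. By Lichtenbaum's theorem, $T$ therefore vanishes on all torsion
sheaves.

Now let $t$ be a linear form on $T(\cG)$. Its composition with
$H^{n-1}(X,\cG)\to T(\cG)$ corresponds by duality to a morphism
$\psi:\cG\to\omega^{\bullet}[1-n]$. Let $\cG'$ be the kernel of the induced map from
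$\cG$ to the torsion sheaf $\cH^{1-n}(\omega^{\bullet})$. The restriction of $\psi$
to $\cG'$ factors through $\omega[1]$, where $\omega=\cH^{-n}(\omega^{\bullet})$. So
it comes from an extension
$$
0\ra\omega\ra\cG''\ra\cG'\ra0,
$$
and $\psi$ vanishes after pull-back to $\cG''$. But the maps
$$
H^{n-1}(X,\cG'')\ra T(\cG'')\ra T(\cG')\ra T(\cG)
$$
are all surjective, the last one because $\cG/\cG'$ is a torsion sheaf. Hence $t=0$,
and $T(\cG)=0$. The theorem is proved.
\par\smallskip

By Serre's criterion, theorems 5 and 6 give the following answer in the setting of
\cite{P}.

\begin{coroll}
Let $X\supset C\ni P$ be a locally affine flag on a complete surface. The following
conditions are equivalent: the surface $X-C$ is affine; the complexes $\cC(\cF)$
compute the cohomology of the sheaves $\cF\in\cS$ functorially; the subspace $W(\cF)$
determines $(\cF,e_P)$ for $\cF\in\cS$.
\end{coroll}

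{\sc Remark 2}. In higher dimension the two properties differ. Take a line $C$ on a
smooth cubic surface $Y_1\subset{\bf P}^3$ over an algebraically closed field. Two
affine open sets cover ${\bf P}^3-C$, so $W$ determines the sheaf. But $Y_1-C$
contains lines, so the conditions of theorem 5 fail.

{\sc Remark 3}. Theorem 6 concerns sheaves on a given variety. For a non-affine flag
we do not claim that $B$ determines $X$, since $B$ does not change under
modifications away from $C$. We do not know whether two flags which satisfy the
conditions of theorem 6 and give the same $B$ always lie on birational varieties.
This is related to the question whether such a bound on the cohomological dimension
forces all formal rational functions along $C$ to be rational; see
\cite[\S 3]{FL}.

\end{document}
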